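\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rt}{\mathbf{T}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof for the top eigenvalue of uniformly random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1$ be the largest adjacency eigenvalue, and $\Delta$ the maximum degree, of a uniformly random tree on $n$ labelled vertices. Addario-Berry, Lugosi and Oliveira proved that $\e|\lambda_1-\sqrt{\Delta}|\to0$, together with a tail bound for this difference. We give a short proof of a stronger statement: for each fixed $\eps\in(0,1)$, the difference is $O(\eps^{-1}\log\Delta/\sqrt{\Delta})$ outside an event of probability at most $n^{-1+\eps+o(1)}$.

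The proof applies the eigenvalue equation near the vertex where the Perron vector is largest. The properties of the random tree that it needs follow from Cayley's formula and the Pr\"ufer code. The same tools recover the theorem of those authors on the subsequent eigenvalues, and confirm their conjecture about its range of validity.
\end{abstract}

\maketitle

\section{\bf Introduction}

This note gives an elementary proof that the top eigenvalue of a large random tree is close to the square root of its maximum degree. For a graph $G$ on $n$ vertices, we denote the maximum degree by $\Delta_G$ and the eigenvalues of the adjacency matrix by $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. Throughout, $\rt_n$ is chosen uniformly among the trees on $[n]=\{1,\ldots,n\}$, logarithms are natural, and asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\begin{thm}\label{thm:main}
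We have
\[
\e\big|\lambda_1(\rt_n)-\sqrt{\Delta_{\rt_n}}\big|=O\left(\frac{(\log\log n)^{3/2}}{\sqrt{\log n}}\right).
\]
Moreover, there is a universal constant $L>0$ such that for every fixed $\eps\in(0,1)$,
\[
\p{\big|\lambda_1(\rt_n)-\sqrt{\Delta_{\rt_n}}\big|>\frac{L}{\eps}\cdot\frac{\log\Delta_{\rt_n}}{\sqrt{\Delta_{\rt_n}}}}\le n^{-1+\eps+o(1)}.
\]
\end{thm}

The main theorem of Addario-Berry, Lugosi and Oliveira \cite[Theorem 1.1]{ALO} says that the above expectation tends to zero and that, for a universal constant $L'$,
\[
\p{\big|\lambda_1(\rt_n)-\sqrt{\Delta_{\rt_n}}\big|>L'\left(\frac{\log^2\Delta_{\rt_n}}{\sqrt{\Delta_{\rt_n}}}\right)^{1/15}}\le n^{-0.8+o(1)}.
\]
This follows from Theorem~\ref{thm:main} with $\eps=1/5$ and $L'=5L$. Indeed, for $t\ge1$ we have $\log^{13}t\le t^7$, and hence $(\log t)/\sqrt t\le((\log^2t)/\sqrt t)^{1/15}$.

With little extra work we can also treat the eigenvalues below the top one. Part (a) of the next result is \cite[Theorem 1.2]{ALO}, and part (b) proves the conjecture stated after that theorem.

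\begin{thm}\label{thm:main2}
Let $a_n$ be a median of $\Delta_{\rt_n}$, fix $\beta\in(0,1]$, and put $k(n)=\lceil\exp((\log n)^\beta)\rceil$.
\begin{enumerate}
\item[(a)] If $\beta<1/2$, then $\e|\lambda_1(\rt_n)-\sqrt{a_n}|\to0$ and $\e|\lambda_{k(n)}(\rt_n)-\sqrt{a_n}|\to0$.
\item[(b)] If $\beta>1/2$, then $\p{\lambda_{k(n)}(\rt_n)\le\sqrt{a_n}-c}\to1$ for every fixed $c>0$.
\end{enumerate}
\end{thm}

\subsection{Related work}

The closest earlier work is \cite{ALO}, which contains the only previous proof of its theorem known to us. That proof uses the trace method. Closed walks are encoded by Dyck paths marked with degree information, and are counted with a prefix code of $50$ words. The count is applied to a rewired version of $\rt_n$, whose structure is controlled through conditioned branching processes. We keep the general plan of combining a deterministic bound with a short list of typical properties, and our three properties have close relatives in \cite{ALO}. We need no walk counting, rewiring or branching processes, and we use no result of that paper.

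The spectra of large random trees were studied earlier by Bhamidi, Evans and Sen \cite{BES}, and the maximum degree of $\rt_n$ by Moon \cite{Moon68}. For sparse Erd\H{o}s--R\'enyi graphs, the relation $\lambda_1\sim\sqrt\Delta$ is due to Krivelevich and Sudakov \cite{KS}. Alt, Ducatez and Knowles \cite{ADK} and Hiesmayr and McKenzie \cite{HM} describe the extreme eigenvalues of such graphs much more precisely, in terms of the first and second neighbourhoods of vertices of large degree. The analysis in \cite{HM} also rests on the eigenvalue equation in a tree. There it is applied to the top eigenvector of a ball around such a vertex, and a decomposition of the matrix then leads back to the whole graph. We work with the top eigenvector of the whole tree, which avoids that step.

Evaluating the eigenvalue equation at the largest entry of the Perron vector is a classical device. It gives, for example, the bound $\lambda_1^2\le\max_v\sum_{u\sim v}\deg(u)$ of Favaron, Mah\'eo and Sacl\'e \cite{FMS}. Using it repeatedly to improve a rough estimate is common in spectral extremal graph theory; see Tait and Tobin \cite{TT}.

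\subsection{Proof overview}

For a tree $T$ with at least three vertices, define
\begin{align*}
B_T&=\text{the largest number of vertices in a ball of radius $4$ in $T$},\\
D_T&=\text{the largest value of $\deg(u)+\deg(v)+\deg(w)$ over paths $uvw$ in $T$}.
\end{align*}
Let $v$ be a vertex at which the Perron vector is largest. A first use of the eigenvalue equation shows that $\deg(v)\ge\lambda_1^2-B_T/\lambda_1$. If $D_T$ is well below $2\Delta_T$, then $v$ takes up so much of the degree sum of each path starting at $v$ that the other two vertices have total degree well below $\lambda_1^2$. A second use of the equation turns this gap into the bound $\lambda_1^2-\Delta_T=O(B_T/\Delta_T)$. Some such gap is needed: if $T$ consists of two adjacent vertices of degree $\Delta$ with their leaves, then $\lambda_1(T)=\sqrt{\Delta-3/4}+1/2$.

Now write
\[
h=\frac{\log n}{\log\log n}.
\]
In $\rt_n$, the maximum degree is very unlikely to be much below $h$. A single union bound over subtrees shows that, with the required probability, $D_{\rt_n}\le(2-\eps)h+4$ and $B_{\rt_n}=O(\log n)$. Hence $\lambda_1^2-\Delta_{\rt_n}=O(\log\log n)$, which gives Theorem~\ref{thm:main}.

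\subsection{Overview of the rest of the paper}

Section~\ref{sec:det} contains the deterministic bound, and Section~\ref{sec:structural} the estimates for $\rt_n$. They are combined in Section~\ref{sec:end}.

\section{\bf A deterministic bound}\label{sec:det}

\begin{prop}\label{prop:det}
Let $T$ be a tree with at least three vertices, and let $\lambda=\lambda_1(T)$. Then $\lambda^2\ge\Delta_T$, and
\begin{equation}\label{eq:det}
\big(\lambda^2-\Delta_T\big)\big(2\lambda^2-D_T-B_T/\lambda\big)\le B_T.
\end{equation}
\end{prop}

\begin{proof}
By the Perron--Frobenius theorem, the adjacency matrix $A$ has an eigenvector $x$ for $\lambda$ with positive entries. Scale $x$ so that its largest entry is $x_v=1$. Since $T$ is a tree, the equation $A^2x=\lambda^2x$ reads
\begin{equation}\label{eq:twostep}
\big(\lambda^2-\deg(w)\big)x_w=\sum_{z:\,\dist(w,z)=2}x_z\qquad\text{for every vertex }w.
\end{equation}
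The right side is nonnegative, so $\lambda^2\ge\Delta_T$.

Root $T$ at $v$. Write $p(w)$ for the parent of $w$ and $S_i$ for the set of vertices at depth $i$, and put $s=\sum_{w\in S_2}x_w$. Taking $w=v$ in \eqref{eq:twostep} gives
\begin{equation}\label{eq:s}
s=\lambda^2-\deg(v)\ge\lambda^2-\Delta_T.
\end{equation}
We bound $s$ twice. First, $\lambda x_w=(Ax)_w\le\deg(w)$ for every $w$, so
\begin{equation}\label{eq:rough}
\lambda s\le\sum_{w\in S_2}\deg(w)=|S_2|+|S_3|\le B_T.
\end{equation}

Second, we sum \eqref{eq:twostep} over $w\in S_2$. The vertices at distance two from such a $w$ are the root, the siblings of $w$ and the grandchildren of $w$. Each $w\in S_2$ is a sibling of exactly $\deg(p(w))-2$ vertices, so
\[
\sum_{w\in S_2}\big(\lambda^2-\deg(w)\big)x_w=|S_2|+\sum_{w\in S_2}\big(\deg(p(w))-2\big)x_w+\sum_{z\in S_4}x_z.
\]
As $0<x_z\le1$ for all $z$, it follows that
\begin{equation}\label{eq:fine}
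\sum_{w\in S_2}\big(\lambda^2-\deg(w)-\deg(p(w))\big)x_w\le|S_2|+|S_4|\le B_T.
\end{equation}
The vertices $v,p(w),w$ form a path. By \eqref{eq:s} and \eqref{eq:rough}, each coefficient on the left of \eqref{eq:fine} is therefore at least
\[
\lambda^2+\deg(v)-D_T=2\lambda^2-D_T-s\ge2\lambda^2-D_T-B_T/\lambda=:g.
\]
Thus $gs\le B_T$. If $g>0$, this and \eqref{eq:s} give \eqref{eq:det}. If $g\le0$, the left side of \eqref{eq:det} is at most zero.
\end{proof}

\section{\bf Structural properties}\label{sec:structural}

We use two classical counting results; see \cite{Moon70}, and also \cite{Tak} for the first.
\begin{itemize}
\item \emph{Cayley's formula.} Given $j\ge1$ vertices of $[n]$, there are $jn^{n-j-1}$ forests on $[n]$ in which each component contains exactly one of them. In particular, there are $n^{n-2}$ trees on $[n]$.
\item \emph{The Pr\"ufer code.} For $n\ge3$ there is a bijection from the trees on $[n]$ to the sequences in $[n]^{n-2}$, under which each vertex $i$ appears $\deg(i)-1$ times.
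\end{itemize}

Call a set $W$ of vertices of a tree \emph{connected} if it induces a subtree, and let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. Our first lemma will control both $D_{\rt_n}$ and $B_{\rt_n}$.

\begin{lem}\label{lem:boundary}
For all integers $k,m\ge1$,
\[
\p{\rt_n\text{ has a connected set $W$ with $|W|=k$ and $|\partial W|\ge m$}}\le n(k+m)\frac{e^kk^m}{m!}.
\]
\end{lem}

\begin{proof}
Let $F$ be a fixed tree on $j$ vertices of $[n]$. Deleting the edges of $F$ is a bijection from the trees on $[n]$ that contain $F$ to the forests in Cayley's formula. Hence $\p{F\subset\rt_n}=jn^{1-j}$.

On the event in the lemma, $\rt_n$ contains a tree $F$ made of a tree on $k$ vertices and $m$ further vertices, each joined to one of the first $k$. The number of possible $F$ is at most
\[
\binom nk k^{k-2}\binom nm k^m\le n^{k+m}\frac{e^kk^m}{m!},
\]
since $k^k/k!\le e^k$. Each is present with probability $(k+m)n^{1-k-m}$, and a union bound finishes the proof.
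\end{proof}

The second lemma is a standard estimate for balls in bins. Let $M_j$ be the number of vertices of $\rt_n$ with degree greater than $j$.

\begin{lem}\label{lem:degrees}
For all integers $n\ge3$ and $j\ge0$, writing $\mu=n/(e\cdot j!)$, we have
\[
\e M_j\le n/j!\qquad\text{and}\qquad\p{M_j\le\mu/2}\le2e\sqrt n\,e^{-\mu/8}.
\]
\end{lem}

\begin{proof}
A given vertex appears at least $j$ times in the Pr\"ufer code with probability at most $\binom{n-2}{j}n^{-j}\le1/j!$, which gives the first bound.

The multinomial vector $(\deg(i)-1)_{i\in[n]}$ has the law of $n$ independent Poisson$(1)$ variables conditioned to sum to $n-2$. Since $n!\le e\sqrt n(n/e)^n$, the conditioning event has probability $e^{-n}n^{n-2}/(n-2)!\ge1/(2e\sqrt n)$. Without the conditioning, the number of these variables that equal $j$ is binomial with mean $\mu$. By Chernoff's bound \cite[Theorem 2.1]{JLR}, this number is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
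\end{proof}

\begin{prop}\label{prop:typical}
Fix $\eps\in(0,1)$. With probability at least $1-n^{-1+\eps+o(1)}$, all of the following hold.
\begin{enumerate}
\item[{\bf P1}] $\Delta_{\rt_n}\ge(1-\eps/4)h$.
\item[{\bf P2}] $D_{\rt_n}\le(2-\eps)h+4$.
\item[{\bf P3}] $B_{\rt_n}\le7^4\lceil\log n\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
By Stirling's formula, $\lceil ch\rceil!=n^{c+o(1)}$ for each fixed $c>0$.

If {\bf P1} fails, then $M_j=0$ for $j=\lceil(1-\eps/4)h\rceil$. By Lemma~\ref{lem:degrees}, this has probability at most $\exp(-n^{\eps/4+o(1)})$.

If $W$ is a path with three vertices, then its degrees sum to $|\partial W|+4$. Lemma~\ref{lem:boundary} with $k=3$ and $m=\lceil(2-\eps)h\rceil$ therefore shows that {\bf P2} fails with probability at most
\[
n(m+3)e^3\,3^m/m!=n^{-1+\eps+o(1)}.
\]

For {\bf P3}, take $m=6k$ in Lemma~\ref{lem:boundary}. Since $m!\ge(m/e)^m$, the bound there is at most $7kn(e^7/6^6)^k\le7kn\,40^{-k}$. Its sum over $k\ge\log n$ is $O(n^{-2})$, because $40>e^3$. So with probability $1-O(n^{-2})$, every connected set $W$ with $|W|\ge\log n$ satisfies $|W\cup\partial W|\le7|W|$. Given a vertex $v$, start from a connected set $W\ni v$ of size $\lceil\log n\rceil$ and replace $W$ by $W\cup\partial W$ four times. The set stays connected, and at the end it contains the ball of radius $4$ around $v$. This gives {\bf P3}.
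\end{proof}

\section{\bf Putting the bounds together}\label{sec:end}

The squares of the eigenvalues of $\rt_n$ sum to $2(n-1)$, so
\begin{equation}\label{eq:trivial}
|\lambda_i(\rt_n)|\le\sqrt{2n}\qquad\text{for all }i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\lambda,\Delta,D,B$ for $\lambda_1(\rt_n),\Delta_{\rt_n},D_{\rt_n},B_{\rt_n}$. Suppose that {\bf P1}--{\bf P3} hold and that $n$ is large in terms of $\eps$. Then $\lambda^2\ge\Delta\ge(1-\eps/4)h$, so $B/\lambda=O(\log n/\sqrt h)=o(h)$ and
\[
2\lambda^2-D-B/\lambda\ge(2-\eps/2)h-(2-\eps)h-o(h)\ge\eps h/3.
\]
Proposition~\ref{prop:det} now gives $\lambda^2-\Delta\le3B/(\eps h)$, and therefore
\begin{equation}\label{eq:final}
0\le\lambda-\sqrt\Delta\le\frac{\lambda^2-\Delta}{2\sqrt\Delta}\le\frac{2\cdot7^4}{\eps}\cdot\frac{\log\log n}{\sqrt\Delta}.
\end{equation}
By {\bf P1}, $\log\log n\le2\log\Delta$. The tail bound, with $L=4\cdot7^4$, thus follows from Proposition~\ref{prop:typical}.

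For the expectation, take $\eps=1/5$. When {\bf P1}--{\bf P3} hold we use \eqref{eq:final}, and otherwise we use $0\le\lambda-\sqrt\Delta\le\sqrt{2n}$. This yields
\[
\e|\lambda-\sqrt\Delta|\le O\left(\frac{\log\log n}{\sqrt h}\right)+\sqrt{2n}\cdot n^{-0.8+o(1)}=O\left(\frac{(\log\log n)^{3/2}}{\sqrt{\log n}}\right).\qedhere
\]
\end{proof}

The second theorem also uses Cauchy's interlacing theorem \cite[Section 2.5]{BH}: if $H$ is obtained from a graph $G$ by deleting $m$ vertices, then $\lambda_{i+m}(G)\le\lambda_i(H)\le\lambda_i(G)$ for every eigenvalue $\lambda_i(H)$ of $H$. As in \cite{ALO}, the lower bound in part (a) comes from the many stars of nearly maximal size in $\rt_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Write $k=k(n)$, $\Delta=\Delta_{\rt_n}$ and $\lambda_i=\lambda_i(\rt_n)$. Let $b$ be the integer with $b!\le n<(b+1)!$. Then $b=(1+o(1))h$, and for integers $1\le r<b$,
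\begin{equation}\label{eq:factorial}
(b-r)^r\le\frac{n}{(b-r)!}\le(b+1)^{r+1}.
\end{equation}

(a) By Lemma~\ref{lem:degrees},
\begin{equation}\label{eq:maxdeg}
\e(\Delta-b-2)_+=\sum_{j\ge b+2}\p{M_j\ge1}\le\sum_{j\ge b+2}\frac{(b+1)!}{j!}\to0.
\end{equation}
Since $(\sqrt\Delta-\sqrt b)_+\le(\Delta-b)_+/\sqrt b$, this and Theorem~\ref{thm:main} give $\e(\lambda_1-\sqrt b)_+\to0$.

Next, let $r=\lceil(\log n)^\beta\rceil$ and $j=b-r$. As $\beta<1/2$, we have $r=o(\sqrt b)$, so $\sqrt j=\sqrt b-o(1)$. By \eqref{eq:factorial}, $n/j!\ge k\log^2n$ for large $n$. Lemma~\ref{lem:degrees} then shows that $M_j\ge3k$ with probability $1-o(1/n)$. On this event, root $\rt_n$ anywhere and choose $k$ vertices of degree greater than $j$ whose depths are congruent modulo $3$. Together with their children, they induce a disjoint union of $k$ stars, each with at least $j$ edges. Each of these stars has top eigenvalue at least $\sqrt j$, so $\lambda_k\ge\sqrt j$ by interlacing. Using \eqref{eq:trivial} on the complementary event, we get $\e(\sqrt b-\lambda_k)_+\to0$. Since $\lambda_k\le\lambda_1$, both $\e|\lambda_1-\sqrt b|$ and $\e|\lambda_k-\sqrt b|$ tend to zero.

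We have also shown that $j<\Delta\le b+2$ with probability tending to one. Hence $j\le a_n\le b+2$ for large $n$, and
\begin{equation}\label{eq:median}
\sqrt{a_n}=\sqrt b+o(1).
\end{equation}
This proves (a). The statement \eqref{eq:median} does not involve $\beta$, so we may also use it in (b).

(b) Now let $r=\lceil3c\sqrt b\,\rceil$ and $j=b-r$. By Lemma~\ref{lem:degrees} and \eqref{eq:factorial},
\[
\e M_j\le\exp\big(O(\sqrt b\log b)\big)=o(k),
\]
because $\beta>1/2$. So with probability tending to one, $M_j<k$ and {\bf P1}--{\bf P3} hold with $\eps=1/2$. On this event, delete the $M_j$ vertices of degree greater than $j$. Let $T$ be a component of the remaining forest for which $\lambda=\lambda_1(T)$ is largest. By interlacing, $\lambda_k\le\lambda$.

Suppose that $\lambda^2>j$. For large $n$ the tree $T$ then has at least three vertices, and $\Delta_T\le j$, $D_T\le D_{\rt_n}$ and $B_T\le B_{\rt_n}$. Since $j=(1+o(1))h$, the second factor in \eqref{eq:det} is at least $h/2-o(h)$, and so $\lambda^2\le j+O(\log\log n)$. This bound is trivially true if $\lambda^2\le j$. In both cases, \eqref{eq:median} gives
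\[
\lambda_k\le\sqrt{b-r+O(\log\log n)}\le\sqrt b-3c/2+o(1)\le\sqrt{a_n}-c
\]
for large $n$.
\end{proof}

\end{document}
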